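\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Mutually unbiased weighing matrices of arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nozaki and Suda determined the maximum number of mutually unbiased weighing matrices (MUWM) of weight $4$. We treat every weight $s^2$. We prove that a set of at least $(s^2-1)(3s^2-2)/2$ MUWM of weight $s^2$ always factors through weighing matrices of weight $s$. This gives an upper bound which is linear in the order, and the asymptotic maximum for every weight. We obtain the exact maximum for infinitely many weights and all large orders in an arithmetic progression, and for weight $16$ and all large orders.
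\end{abstract}

\section{Introduction}
A $d\times d$ matrix $W$ with entries $0,\pm1$ and $WW^T=kI$ is called a weighing matrix of order $d$ and weight $k$. Two of them are unbiased if $W_1W_2^T/\sqrt k$ is again a weighing matrix \cite{HKO}, which forces $k$ to be a square $s^2$. A set of mutually unbiased weighing matrices (MUWM) amounts to a union of cross-polytopes on the unit sphere with inner products $0,\pm1/s,-1$. We write $N(d,k)$ for the maximum size of such a set.

Best, Kharaghani and Ramp \cite{BKR} gave the bound $N(d,k)\le(d-1)(d+4)/6$, and a better one for $d<3k-2$. Nozaki and Suda \cite{NS} determined $N(d,4)$ for all $d$ from the classification of root lattices. That tool is not available for larger weights. Araya, Harada, Kharaghani, Suda and Yu \cite{AHKSY} determined $N(d,9)$ for $d\le16$, computed semidefinite programming bounds for $d\le30$, and proved $N(4q,9)\ge q-1$ for prime powers $q\ge4$. To our knowledge, for no square $k>4$ has an upper bound linear in $d$, or the value of $N(d,k)$ for infinitely many $d$, been given before.

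In this paper we show that every set of at least $(s^2-1)(3s^2-2)/2$ MUWM of weight $s^2$ has the form $\{A_jA_f^T\}_{j<f}$, where $A_1,\ldots,A_f$ are weighing matrices of weight $s$. It follows that
\[
N(d,s^2)+1\le\max\Big\{\frac{(s^2-1)(3s^2-2)}2,\ \frac{d-1}{s-1}\Big\}\qquad\text{for all $d$ and all $s\ge2$.}
\]
For $s=2$ the two terms are $15$ and $d-1$, which are the numbers of frames in $E_8$ and in $D_d$ ($d$ even) found in \cite{NS}. Above the threshold the problem becomes one of graph packing. We solve it asymptotically for all $s$, and exactly in many cases. For instance, $N(d,9)=\lfloor(d-4)/3\rfloor$ if $4\mid d$ and $d>692$, while $N(d,9)\le99$ if $4\nmid d$. We do not determine the least possible threshold for $s\ge3$, or the exact values below it.

The structure theorem is in the spirit of Hoffman's theory of graphs with bounded least eigenvalue. Cao, Koolen, Liu and Yang \cite{CKLY} developed that theory for signed graphs, with constants coming from Ramsey's theorem, and our axes in Section~\ref{sec:code} play the role of its fat vertices. Our proof is different. It starts from the tensor cubes behind the absolute bound for lines \cite{DGS,CCKS}. Projections onto tensor powers were applied to equiangular lines by Balla \cite{B}, and Schur powers were used to find cliques by Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}. The idea of finding hidden coordinate axes as local extrema of a fourth moment comes from \cite{FJK}.

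The paper is arranged as follows. Section~\ref{sec:pre} fixes notation and quotes the results we need. In Section~\ref{sec:mq} we bound and construct families of weighing matrices of weight $s$. In Section~\ref{sec:code} we prove the structure theorem in terms of spherical codes. In Section~\ref{sec:main} we deduce the results on $N(d,s^2)$ and discuss the threshold.

\section{Preliminaries}\label{sec:pre}
Throughout, $s\ge2$ is an integer, and
\[
k=s^2,\qquad f_0=\frac{(k-1)(3k-2)}2 .
\]
By an {\it $s$-frame} we mean an orthogonal basis $B$ of $\mathbb R^d$ whose vectors have squared length $s$. For every $x\in\mathbb R^d$ it satisfies
\begin{equation}\label{eq:frame}
x=\frac1s\sum_{w\in B}(x,w)w,\qquad \sum_{w\in B}(x,w)^2=s|x|^2 .
\end{equation}
A {\it system of $f$ $s$-frames} is a union $X=B_1\cup\dots\cup B_f$ of $s$-frames such that $(u,w)\in\{0,\pm1\}$ for $u\in B_i$, $w\in B_j$ and $i\ne j$.

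We recall the correspondence of \cite{NS}. If the rows of $A_j$ are the vectors of $B_j$, then the matrices $W_j=A_jA_f^T$ ($j<f$) are MUWM of weight $k$. Conversely, MUWM $W_1,\ldots,W_{f-1}$ arise in this way from $A_j=W_j/\sqrt s$ and $A_f=\sqrt s\,I$. Thus $N(d,k)+1$ is the maximum number of frames in a system in $\mathbb R^d$.

If the $A_j$ are themselves weighing matrices of weight $s$, they are called {\it mutually quasi-unbiased weighing matrices} (MQUWM) for parameters $(d,s,s^2,1)$ \cite{NS}. Let $M(d,s)$ be the maximum size of such a set. It is $0$ if there is no weighing matrix of order $d$ and weight $s$.

We use the following facts from the classification of small weights \cite{CRS}. A weighing matrix of weight $3$ has order divisible by $4$. There are weighing matrices of weight $4$ and orders $4,6,7$. Up to equivalence, the only indecomposable one of weight $4$ and odd order is the circulant with first row $(-1,1,1,0,1,0,0)$.

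We also need two packing theorems.

\begin{theorem}[{\cite[Theorem 1.2]{KKOT}}]\label{thm:kkot}
Fix $C$ and $\eta>0$, and let $d$ be large. Graphs on $d$ vertices with maximum degree at most $C$ and at most $(1-\eta)\binom d2$ edges in total can be embedded edge-disjointly in $K_d$.
\end{theorem}

\begin{theorem}[{a case of \cite[Theorem 3.2]{K}}]\label{thm:keevash}
Fix $b\ge2$ and $C$, and let $d$ be large. Let $V_1,V_2$ be disjoint sets with $|V_1|=d$ and $d/(2b)\le|V_2|\le d$. Let $G$ be obtained from the graph of all pairs in $V_1\cup V_2$ not contained in $V_2$ by deleting at most $C$ edges at each vertex. Suppose that every vertex of $V_1$ has $b-1$ times as many neighbours in $V_1$ as in $V_2$, and that every vertex of $V_2$ has degree divisible by $b$. Then $G$ decomposes into copies of $K_{b+1}$, each having one vertex in $V_2$.
\end{theorem}

The remaining divisibility condition in \cite{K}, on the total numbers of edges, follows here by summing degrees.

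\section{MQUWM for parameters $(d,s,s^2,1)$}\label{sec:mq}
In this section we express $M(d,s)$ as a packing number and evaluate it. For a weighing matrix $A$, let $\Gamma(A)$ be the graph on the columns in which two columns are adjacent when some row is nonzero in both.

\begin{lemma}\label{lem:disjoint}
Weighing matrices $A_1,\ldots,A_f$ of order $d$ and weight $s$ are MQUWM for parameters $(d,s,s^2,1)$ if and only if the graphs $\Gamma(A_j)$ are edge-disjoint.
\end{lemma}
\begin{proof}
The graphs are edge-disjoint exactly when the supports of rows of different matrices meet in at most one point. This clearly gives inner products $0,\pm1$. Conversely, let $u$ be a row of $A_i$ and let $w$ run over the rows of $A_j$, $j\ne i$. Since $(u,w)\in\{0,\pm1\}$, we have $(u,w)^2\le|\operatorname{supp}u\cap\operatorname{supp}w|$. Both sides sum to $s^2$, so equality always holds.
\end{proof}

The ``if'' part is the principle behind the constructions from Latin squares in \cite{WB,HKO,AHKSY}. Define the even integer
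\[
b=b(s)=\begin{cases}s&\text{if $s=2$ or $4\mid s$},\\ s+1&\text{if $s$ is odd},\\ s+2&\text{otherwise}.\end{cases}
\]

\begin{lemma}\label{lem:degree}
Let $A$ be a weighing matrix of weight $s$. A vertex of $\Gamma(A)$ of degree $s-1$ belongs to a direct summand of $A$ which is a Hadamard matrix. If $s$ is even, no vertex has degree $s$. All degrees are at least $b-1$.
\end{lemma}
\begin{proof}
Take the $s$ rows which are nonzero in a given column, and let $S$ be the union of their supports. The degree of the column is $|S|-1$, and $|S|\ge s$ because the rows are independent. If $|S|=s$, the rows form a Hadamard summand, so $s=2$ or $4\mid s$. If $|S|=s+1$, two of the supports meet in exactly $s-1$ points, and orthogonality forces $s$ to be odd.
\end{proof}

Counting edges at one vertex of $K_d$ gives the upper bound.

\begin{theorem}\label{thm:Mbound}
We have $M(d,s)\le(d-1)/(b-1)$.
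\end{theorem}

The {\it excess} of a column of $A$ is its degree in $\Gamma(A)$ minus $b-1$.

\begin{lemma}\label{lem:pack}
Assume that a weighing matrix of order $b$ and weight $s$ exists. Let $E$ be a weighing matrix of order $n\ge0$ and weight $s$. Suppose its columns are divided into $b-1$ possibly empty classes, each of total excess at most an integer $\rho\ge0$. Then $M(d,s)\ge\lfloor(d-1-\rho)/(b-1)\rfloor$ for all large $d\equiv n\pmod b$.
\end{lemma}
\begin{proof}
Increase $\rho$ by at most $b-2$ so that $d=(b-1)f+\rho+1$ for an integer $f$. Let $V_1$ consist of the levels $\mathbb Z_f\times\{i\}$ ($1\le i\le b-1$) and $\rho+1$ further points. Let class $i$ have $n_i$ columns and total excess $x_i$. Place the $r$th column of $E$ at $(2^r,i)$, where $i$ is its class. For $j\in\mathbb Z_f$, let $S_j$ be the translate by $j$ of this set of $n$ points, and $\Gamma_j$ the corresponding translate of $\Gamma(E)$. The differences $2^r-2^{r'}$ ($r\ne r'$) are distinct modulo $f$, so the $\Gamma_j$ are edge-disjoint. A point of level $i$ lies in $n_i$ of the sets $S_j$, and has degree $(b-1)n_i+x_i$ in $\bigcup_j\Gamma_j$.

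We choose a graph $R$, edge-disjoint from the $\Gamma_j$, which is complete on the $\rho+1$ further points and has degree $\rho-x_i$ on level $i$. If $f$ is even, use on each level a circulant graph with differences in $(2^n,f/2]$. If $f$ is odd, then $\sum_i(\rho-x_i)\equiv\rho+n\equiv\rho+d\equiv0\pmod2$. Pair off the levels with $\rho-x_i$ odd, join $(a,i)$ to $(a,i')$ for paired levels, and complete with circulants.

Delete $R$ and the $\Gamma_j$ from the complete graph on $V_1$. Add the vertex set $V_2=\mathbb Z_f$, and join $j\in V_2$ to $V_1\setminus S_j$. A point of level $i$ now has $(b-1)(f-n_i)$ neighbours in $V_1$ and $f-n_i$ in $V_2$. The same holds with $n_i=0$ for the further points. The vertices of $V_2$ have degree $d-n$. So Theorem~\ref{thm:keevash} applies, and the cliques through $j$ partition $V_1\setminus S_j$ into $b$-sets. Let $A_j$ be the direct sum of $E$, placed on $S_j$, and weighing matrices of order $b$ placed on these $b$-sets. The graphs $\Gamma(A_j)$ are edge-disjoint.
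\end{proof}

Let $\mathcal D_s$ be the set of orders of weighing matrices of weight $s$. It is closed under addition. It is nonempty, since
$\left(\begin{smallmatrix}A&I\\-I&A^T\end{smallmatrix}\right)$ has weight one more than $A$. Let $\delta_s\ge b-1$ be the infimum of the average degree of $\Gamma(A)$ over all weighing matrices $A$ of weight $s$.

\begin{theorem}\label{thm:M}
Fix $s$, and let $d\in\mathcal D_s$ tend to infinity.
\begin{enumerate}
\item $M(d,s)=(1+o(1))\,d/\delta_s$.
\item If $b\in\mathcal D_s$, then $M(d,s)=d/(b-1)+O(1)$, and $M(d,s)=\lfloor(d-1)/(b-1)\rfloor$ for all large multiples $d$ of $b$.
\item For all large $d$ we have $M(d,4)=\lfloor(d-1-\rho)/3\rfloor$, where $\rho=0,11,4,9$ for $d\equiv0,1,2,3\pmod4$, respectively.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Lemma~\ref{lem:disjoint} gives $M(d,s)\delta_s\le d-1$. For $\eta>0$, fix $A$ of order $n$ whose graph has average degree less than $\delta_s+\eta$. Each $d\in\mathcal D_s$ is the order of a direct sum of copies of $A$ and one matrix of bounded order, namely the least order in $\mathcal D_s$ congruent to $d$ modulo $n$. For large $d$ the graph of this sum has average degree less than $\delta_s+2\eta$, and maximum degree at most $s(s-1)$. Now apply Theorem~\ref{thm:kkot}.

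(2) Use Theorem~\ref{thm:Mbound} and Lemma~\ref{lem:pack}, with one fixed $E$ for each residue of $\mathcal D_s$ modulo $b$. For the residue $0$ take $n=\rho=0$.

(3) The case $4\mid d$ is in (2). Let $E_6,E_7$ be weighing matrices of weight $4$ and orders $6,7$. Their graphs are complete, so their columns have excess $2$ and $3$, respectively. The lower bounds follow from Lemma~\ref{lem:pack} with the following classes, listed by excesses:
\[
\begin{array}{c|l}
E_6&(2,2),\ (2,2),\ (2,2)\\
E_7&(3,3,3),\ (3,3),\ (3,3)\\
E_7\oplus E_6&(3,3,3,2),\ (3,3,3,2),\ (3,2,2,2,2).
\end{array}
\]
Now take $f=M(d,4)\ge(d-14)/3$ matrices with edge-disjoint graphs. At each vertex of $K_d$ their excesses sum to at most $\rho'=d-1-3f$. By Lemma~\ref{lem:degree}, an indecomposable summand of order other than $4$ has all degrees at least $5$, and so has total excess at least $12$. If $d\equiv2\pmod 4$, each matrix has such a summand. Hence $\rho'd\ge12f>3d$ and $\rho'\ge4$. If $d$ is odd, each matrix has a summand equivalent to $E_7$. Since $7f>2d$, some vertex belongs to three of these, and $\rho'\ge9$. If $d\equiv1\pmod4$, the rest of each matrix has order $2$ modulo $4$. Hence $\rho'd\ge(21+12)f>10d$ and $\rho'\ge11$.
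\end{proof}

\begin{remark}\label{rem:b}
The condition $b\in\mathcal D_s$ holds if $s$ is the order of a Hadamard matrix, or if $s+1$ is the order of a conference matrix, as when $s$ is an odd prime power. It also holds for $s=2q$ with $q$ an odd prime power, by a Kronecker product. In particular it holds for all $s\le20$.
\end{remark}

\section{Spherical codes with many frames}\label{sec:code}
In this section $s\ge3$, and $X=B_1\cup\dots\cup B_f$ is a system of $f>f_0$ $s$-frames in $\mathbb R^d$. A unit vector $e$ is called an {\it axis} if $(e,w)\in\{0,\pm1\}$ for all $w\in X$. We show that the axes span $\mathbb R^d$.

Put $\varepsilon=(k-1)/f$ and $\kappa=1+\varepsilon$. The hypothesis says that $\varepsilon<2/(3k-2)$, so
\begin{equation}\label{eq:hyp}
\frac\varepsilon\kappa<\frac2{3k},\qquad \kappa<\frac{27}{25}.
\end{equation}
For a scalar or vector function $h$ of $w\in X$, write $\int h=\frac1{fs}\sum_{w\in X}h(w)$. For $x\in\mathbb R^d$ put $\hat x(w)=(x,w)$. By \eqref{eq:frame},
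\begin{equation}\label{eq:tight}
\int\hat x\,w=x,\qquad\int\hat x\hat y=(x,y).
\end{equation}
We study the quartic form $\Phi(x)=\int\hat x^4$.

Give the symmetric $3$-tensors the inner product of $(\mathbb R^d)^{\otimes3}$, and write $xyz$ for the average of the six permutations of $x\otimes y\otimes z$. Thus $\|x^2y\|^2=1/3$ for orthonormal $x,y$. For a symmetric tensor $Y$ put $Y(w)=\langle Y,w^3\rangle$ and $\overline Y=\int Y(w)w$. Let $P$ be the orthogonal projection onto the span of $\{w^3\mid w\in X\}$.

\begin{lemma}\label{lem:id}
The following hold.
\begin{enumerate}
\item For symmetric tensors $Y,Y'$ we have
\begin{equation}\label{eq:id}
\kappa\varepsilon\langle PY,Y'\rangle=\kappa\int Y(w)Y'(w)-(\overline Y,\overline{Y'}).
\end{equation}
\item For a unit vector $x$, the tensor $Z=\int\hat x\,w^3$ satisfies $Z(u)=\kappa\hat x(u)$ for $u\in X$, and $\|Z\|^2=\kappa$. In particular $\Phi(x)\le\sqrt\kappa$.
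\item For $u\in X$ we have $\Phi(u/\sqrt s)=\kappa/s$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $u,w\in X$ we have $(u,w)^3=(u,w)+(s^3-s)\delta_{uw}$. Hence, for any function $h$,
\begin{equation}\label{eq:cube}
\Big\langle\int h\,w^3,\ u^3\Big\rangle=\Big(\int h\,w,\ u\Big)+\varepsilon h(u)\qquad(u\in X).
\end{equation}
(1) Write $PY=\int h\,w^3$ and $v=\int h\,w$. Then $Y(u)=(v,u)+\varepsilon h(u)$, so $\overline Y=\kappa v$ by \eqref{eq:tight}. Multiplying by $Y'(u)$ and summing gives $\int Y(w)Y'(w)=(v,\overline{Y'})+\varepsilon\langle PY,Y'\rangle$.

(2) Take $h=\hat x$ in \eqref{eq:cube}. Then $\|Z\|^2=\int\hat x\,Z(w)=\kappa$, and $\Phi(x)=\langle Z,x^3\rangle$.

(3) For $x=u/\sqrt s$ we have $\Phi(x)=s^{-3/2}Z(u)=\kappa/s$.
\end{proof}

The next proposition is the main step of the proof.

\begin{proposition}\label{prop:gap}
Let $x$ be a local maximum of $\Phi$ on the unit sphere with $\Phi(x)\ge\kappa/s$. Then
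\[
\int\hat x^2(\hat x^2-1)^2<\frac{27}{100k}.
\]
\end{proposition}
\begin{proof}
Put $t=\hat x$, $\lambda=\Phi(x)$, $\sigma=\int t^6$, $\Delta=\kappa-\lambda^2$ and $\Lambda=s\lambda/\kappa$. Then $1\le\Lambda<s$. We shall prove that $\Lambda>s-1/2$.

{\it Step 1: coordinates.} Let $T=\int t^2\,ww^T$. Since $x$ is a critical point, $Tx=\lambda x$. Take an orthonormal basis $y_1,\ldots,y_{d-1}$ of $x^\perp$ with $Ty_i=\mu_iy_i$. From
$\Phi(x\cos\theta+y_i\sin\theta)=\lambda+(6\mu_i-2\lambda)\theta^2+O(\theta^3)$
we get $0\le\mu_i\le\lambda/3$. Put $\mu=\max_i\mu_i$ and $m=\sum_i\mu_i^2$. The tensor $Z$ of Lemma~\ref{lem:id} is
\[
Z=\lambda x^3+3\sum_i\mu_i\,xy_i^2+\sum_{i,j,l}z_{ijl}\,y_iy_jy_l,\qquad z_{ijl}=\int t\,\hat y_i\hat y_j\hat y_l .
\]
With $\ell_i=\sum_{j,l}z_{ijl}^2$, the equality $\|Z\|^2=\kappa$ reads
\begin{equation}\label{eq:Delta}
\Delta=\sum_i(3\mu_i^2+\ell_i)\ge3m.
\end{equation}
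Applying \eqref{eq:id} to $Y=Y'=x^3$ gives
\begin{equation}\label{eq:sigma}
\kappa\sigma-\lambda^2=\kappa\varepsilon\|Px^3\|^2\le\kappa\varepsilon .
\end{equation}
Therefore $\kappa(\kappa-\sigma)=\Delta+\tau$ with $\tau\ge0$.

{\it Step 2: two bounds for $H=(\lambda-\mu)^2/(\kappa\varepsilon)$.} By \eqref{eq:hyp} we have $\lambda^2/(\kappa\varepsilon)>\frac32\Lambda^2$. Since $\mu\le\lambda/3$, this gives $H>\frac23\Lambda^2$.

Next apply \eqref{eq:id} to the pairs $(x^2y_i,x^2y_i)$ and $(x^3,xy_i^2)$. The integral is $\int t^4\hat y_i^2$ in both cases, and subtraction gives
\[
\mu_i(\lambda-\mu_i)=\kappa\varepsilon\big(\|Px^2y_i\|^2-\langle Px^3,xy_i^2\rangle\big)\le\kappa\varepsilon\Big(\frac13+\frac1{2\sqrt3}\Big)<\frac58\kappa\varepsilon .
\]
Here we used that $x^3\perp xy_i^2$ and that $P-\frac12I$ has norm $\frac12$. Hence
$\lambda^2-(\lambda-\mu)^2\le\frac52\mu(\lambda-\mu)<\frac{25}{16}\kappa\varepsilon$, and $H>\frac32\Lambda^2-\frac{25}{16}$. Together,
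\begin{equation}\label{eq:H}
H-\frac23>\max\Big\{\frac23(\Lambda^2-1),\ \frac32\Lambda^2-\frac94\Big\}\ge0 .
\end{equation}

{\it Step 3: a sum of squares.} Put
\[
Y_i=x^2y_i,\qquad Y_i'=3\mu_i\,x^2y_i+\sum_{j,l}z_{ijl}\,xy_jy_l .
\]
Then $\overline{Y_i}=\mu_iy_i$, $(y_i,\overline{Y_i'})=3\mu_i^2+\ell_i$ and $\|Y_i'\|^2=3\mu_i^2+\ell_i/3$. For $w\in X$,
\[
\sum_iY_i(w)^2=t^4(s-t^2),\qquad
\sum_iY_i(w)Y_i'(w)=t^3\big(Z(w)-\lambda t^3\big)=\kappa t^4-\lambda t^6 .
\]
Thus \eqref{eq:id} and \eqref{eq:Delta} give
\begin{align*}
\kappa\varepsilon\sum_i\|PY_i\|^2&=\kappa(s\lambda-\sigma)-m=\kappa^2(\Lambda-1)+\Delta+\tau-m,\\
\kappa\varepsilon\sum_i\langle PY_i,Y_i'\rangle&=\lambda(\Delta+\tau)-\sum_i\mu_i(3\mu_i^2+\ell_i)\ge(\lambda-\mu)(\Delta+\tau),\\
\sum_i\|Y_i'\|^2&=2m+\Delta/3 .
\end{align*}
It follows that
\begin{align*}
0&\le\kappa\varepsilon\sum_i\Big\|PY_i-\frac{\lambda-\mu}{\kappa\varepsilon}Y_i'\Big\|^2\\
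&\le\kappa^2(\Lambda-1)+\Delta+\tau-m-2H(\Delta+\tau)+H(2m+\Delta/3)\\
&=\kappa^2(\Lambda-1)-\Big(H-\frac23\Big)\Delta-(2H-1)\Big(\tau+\frac\Delta3-m\Big).
\end{align*}
Since $2H>1$, $\tau\ge0$ and $\Delta\ge3m$, we obtain
\begin{equation}\label{eq:key}
\Big(H-\frac23\Big)\Delta\le\kappa^2(\Lambda-1).
\end{equation}

{\it Step 4: the gap.} Suppose $\Lambda\le s-1/2$. By \eqref{eq:hyp},
\[
k\Delta/\kappa^2=k/\kappa-\Lambda^2>k-\tfrac23-\Lambda^2\ge s-\tfrac{11}{12}>0 .
\]
So \eqref{eq:H} and \eqref{eq:key} imply that $\Lambda>1$ and that
\[
\Big(k-\frac23-\Lambda^2\Big)g(\Lambda)<k
\]
for both $g=g_1$ and $g=g_2$, where
\[
g_1(\Lambda)=\frac23(\Lambda+1),\qquad g_2(\Lambda)=\frac32(\Lambda+1)-\frac3{4(\Lambda-1)} .
\]
We use $g_1$ on $[1,\frac32]$ and $g_2$ on $[\frac32,s-\frac12]$. On each interval the left side is a product of two positive concave functions, so its minimum is at an endpoint. The four endpoint values are at least
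\[
\tfrac43\big(k-\tfrac53\big),\quad \tfrac53\big(k-\tfrac{35}{12}\big),\quad \tfrac94\big(k-\tfrac{35}{12}\big),\quad \tfrac32s\big(s-\tfrac{11}{12}\big).
\]
All of them exceed $k$ for $s\ge3$, a contradiction. Hence $\Lambda>s-1/2$. Finally, by \eqref{eq:sigma} and \eqref{eq:hyp},
\[
\int t^2(t^2-1)^2=\sigma-2\lambda+1\le\frac{(\kappa-\lambda)^2}\kappa=\frac{\kappa(s-\Lambda)^2}k<\frac{27}{100k}.\qedhere
\]
\end{proof}

We now use integrality to pass from $x$ to an exact axis.

\begin{lemma}\label{lem:axis}
Let $J\subset\{1,\ldots,f\}$, and let $e$ be a unit vector with $(e,w)\in\{0,\pm1\}$ for all $w\in\bigcup_{j\in J}B_j$. Put $C_j=\{w\in B_j\mid(e,w)\ne0\}$ for $j\in J$.
\begin{enumerate}
\item We have $|C_j|=s$, and $(u,w)=(u,e)(w,e)$ for $u\in C_i$, $w\in C_j$, $i\ne j$.
\item Suppose $|J|>3k/2$. If $|u|^2\le s$ and $(u,w)\in\{0,\pm1\}$ for all $w\in\bigcup_{j\in J}B_j$, then $(u,e)\in\{0,\pm1\}$.
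\end{enumerate}
\end{lemma}
\begin{proof}
Change signs so that $(e,w)=1$ on each $C_j$. By \eqref{eq:frame}, $|C_j|=s$ and $e=\frac1s\sum_{w\in C_j}w$. Thus $(u,e)$ is the mean of the numbers $(u,w)$, $w\in C_j$. If $u\in C_i$ with $i\ne j$, the mean is $1$, so all these numbers are $1$. This proves (1).

By (1), the spaces $L_j=\operatorname{span}\{w-e\mid w\in C_j\}$ are mutually orthogonal. The space $L_j$ is the orthogonal complement of $e$ in the span of $C_j$. So the projection of $u$ to $L_j$ has squared length $\frac1s\sum_{w\in C_j}(u,w)^2-(u,e)^2$, which is the variance of the $s$ integers $(u,w)$. If $(u,e)\notin\{0,\pm1\}$, these integers are not all equal, and their variance is at least $(s-1)/k$. Then $|J|(s-1)/k\le s$, so $|J|\le3k/2$.
\end{proof}

\begin{proposition}\label{prop:round}
For $x$ as in Proposition~\ref{prop:gap}, there is an axis $e$ with $(x,e)^2>1/2$.
\end{proposition}
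\begin{proof}
Put $t=\hat x$, $\psi=t^2(t^2-1)^2$ and $\xi_j=\sum_{w\in B_j}\psi(w)$. The mean of the $\xi_j$ is less than $27/(100s)$. Hence $J=\{j\mid\xi_j<1/(3s)\}$ satisfies $|J|>0.19f>3k/2$, as $f>f_0\ge100k/9$.

Fix $j\in J$. On $B_j$ we have $\psi<1/9$. Since $y(1-y)^2>1/9$ for $1/6\le y\le1/2$, each $w\in B_j$ has $t^2<1/6$ or $t^2>1/2$. Let $C_j$ be the set where $t^2>1/2$. Let $\phi$ be the sign of $t$ on $C_j$, and $0$ on $B_j\setminus C_j$. Then $(t-\phi)^2\le\frac{36}{25}\psi$ on $B_j$.

We claim that $n=|C_j|$ equals $s$. By \eqref{eq:frame},
\[
s-n=\sum_{C_j}(t^2-1)+\sum_{B_j\setminus C_j}t^2 .
\]
The square of the first sum is at most $2n\xi_j\le2n/(3s)$. The second sum lies in $[0,4/25]$. If $n<s$, then $s-n\le\sqrt{2/3}+4/25<1$, which is absurd. If $r=n-s\ge1$, then $r\le r^2\le\frac23+\frac29r$, which is also absurd.

Thus $e_j=\frac1s\sum_{w\in B_j}\phi(w)w$ is a unit vector, and
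\[
|x-e_j|^2=\frac1s\sum_{B_j}(t-\phi)^2<\frac{12}{25k}.
\]
For $i,j\in J$ we get $|e_i-e_j|^2<2/k$. But $|e_i-e_j|^2=2-2(e_i,e_j)$ is an integer multiple of $2/k$. So all $e_j$ ($j\in J$) equal one vector $e$, and $(x,e)^2>1/2$. For $w\in B_j$ with $j\in J$ we have $(e,w)=\phi(w)$. For the other vectors of $X$, apply Lemma~\ref{lem:axis}~(2).
\end{proof}

\begin{theorem}\label{thm:structure}
There is an orthonormal basis of $\mathbb R^d$ in which every vector of $X$ has coordinates $0,\pm1$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:axis}~(2), two axes are orthogonal or equal up to sign. Choose one from each antipodal pair, let $V$ be their span, and put $U=V^\perp$. Write $w=w_U+w_V$ accordingly. We suppose that $U\ne0$ and derive a contradiction.

We first show that
\begin{equation}\label{eq:cross}
\int\hat y^2\hat z^2\le\frac s{2f}\qquad\text{for unit vectors $y\in U$, $z\in V$.}
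\end{equation}
Let $u\in B_i$ and $w\in B_j$ with $i\ne j$. Let $a(u,w)$ be the number of chosen axes orthogonal to neither $u$ nor $w$. By Lemma~\ref{lem:axis}~(1), $(u_V,w_V)=a(u,w)(u,w)$, and $(u,w)=\pm1$ if $a(u,w)>0$. By \eqref{eq:frame} and the same lemma,
\[
\sum_{w\in B_j}a(u,w)^2=s|u_V|^2=\sum_{w\in B_j}a(u,w).
\]
So $a(u,w)\le1$, and therefore $(u_U,w_U)(u_V,w_V)=0$. Hence the Gram matrix of the tensors $w_U\otimes w_V$ is block diagonal, with one block for each frame. In the row of $u$, the diagonal entry is $c(s-c)$, where $c=|u_V|^2$. The other entries of the block are $-(u_V,w)^2$, and their absolute values sum to $sc-c^2$. So all eigenvalues are at most $2c(s-c)\le k/2$. This gives $\sum_w\langle y\otimes z,w_U\otimes w_V\rangle^2\le k/2$, which is \eqref{eq:cross}.

Let $\nu$ be the maximum of $\Phi$ on the unit sphere of $U$. We claim that $\nu\ge\kappa/s$, and that $\Phi(x)<\nu$ for every unit vector $x$ with $|x_V|^2=1/s$. Write such a vector as $x=\alpha y+\beta z$, with unit vectors $y\in U$, $z\in V$, and $\alpha=\sqrt{(s-1)/s}$, $\beta=1/\sqrt s$.

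Suppose first that $X\subset U\cup V$. Then $X$ meets $U$, so $\nu\ge\kappa/s$ by Lemma~\ref{lem:id}~(3). Moreover $\hat y\hat z=0$, so
$\Phi(x)\le\alpha^4\nu+\beta^4\sqrt\kappa\le(\alpha^4+1/s)\nu<\nu$.

Otherwise some $w\in X$ has $1\le|w_U|^2\le s-1$. The vector $w_U$ has integral inner products with $X$, so $\Phi(w_U)\ge|w_U|^2$ by \eqref{eq:tight}. Hence $\nu\ge1/(s-1)>\kappa/s$. Put $\zeta=\sqrt{(s-1)/(2f)}$. Then
\[
\zeta^2<\frac1{(s+1)(3k-2)}\le\frac1{25(s-1)^2},
\]
because $(s+1)(3k-2)-25(s-1)^2=(s-3)(3s^2-13s+9)\ge0$. In particular $\zeta<1/10$. From \eqref{eq:cross}, $\sqrt\kappa\le1+(s+1)\zeta^2$ and $1\le(s-1)\nu$, we obtain
\[
\beta^2\int\hat y^2\hat z^2\le\nu\zeta^2,\qquad
\alpha^4\Phi(y)+\beta^4\Phi(z)\le\alpha^2\nu\Big(1+\frac43\zeta^2\Big).
\]
Apply the triangle inequality in $L^2$ to $\hat x^2=(\alpha^2\hat y^2+\beta^2\hat z^2)+2\alpha\beta\hat y\hat z$. It gives
\[
\Phi(x)\le\alpha^2\nu\Big(\sqrt{1+\tfrac{10}3\zeta^2}+2\zeta\Big)^2\le\alpha^2\nu(1+5\zeta)<\nu .
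\]
The claim is proved.

Now maximize $\Phi$ over the unit vectors with $|x_V|^2\le1/s$. By the claim, the maximum is at least $\kappa/s$ and is attained at a point $x$ with $|x_V|^2<1/s$. This $x$ is a local maximum on the whole sphere. Proposition~\ref{prop:round} gives an axis $e\in V$ with $(x,e)^2>1/2$, contrary to $|x_V|^2<1/s$.
\end{proof}

\section{MUWM of weight $s^2$}\label{sec:main}
We can now state our main theorem. Recall that $f_0=(s^2-1)(3s^2-2)/2$.

\begin{theorem}\label{thm:main}
Let $s\ge2$, and let $W_1,\ldots,W_{f-1}$ be MUWM of order $d$ and weight $s^2$ with $f>f_0$. Then there are weighing matrices $A_1,\ldots,A_f$ of order $d$ and weight $s$, with edge-disjoint graphs $\Gamma(A_j)$, such that $W_j=A_jA_f^T$ for $j<f$. Consequently, for every $d$,
\[
M(d,s)\le N(d,s^2)+1\le\max\{f_0,M(d,s)\}\le\max\Big\{f_0,\frac{d-1}{b-1}\Big\}.
\]
\end{theorem}
\begin{proof}
Consider the corresponding system of $f$ $s$-frames. For $s\ge3$, Theorem~\ref{thm:structure} gives an orthonormal basis in which its vectors have coordinates $0,\pm1$. For $s=2$ the system generates a root lattice, each irreducible component of which has more than $15$ disjoint $2$-frames. By \cite{NS} all components are of type $D_n$, so such a basis again exists. Let $A_j$ be the coordinate matrix of the $j$th frame, and apply Lemma~\ref{lem:disjoint} and Theorem~\ref{thm:Mbound}.
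\end{proof}

Together with Theorem~\ref{thm:M}, this gives the following.

\begin{corollary}\label{cor:all}
Fix $s\ge2$.
\begin{enumerate}
\item If $d\notin\mathcal D_s$, then $N(d,s^2)<f_0$.
\item As $d\to\infty$ in $\mathcal D_s$, we have $N(d,s^2)=(1+o(1))\,d/\delta_s$.
\item If $b\in\mathcal D_s$ {\rm(}see Remark~\ref{rem:b}{\rm)}, then $N(d,s^2)=d/(b-1)+O(1)$ for $d\in\mathcal D_s$, and
\[
N(d,s^2)=\Big\lfloor\frac{d-1}{b-1}\Big\rfloor-1\qquad\text{for all large multiples $d$ of $b$.}
\]
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:table}
There are integers $9\le c_1,c_2,c_3\le99$ such that the following table holds for all large $d$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
d\bmod4&0&1&2&3\\ \hline
N(d,9)&\lfloor\frac{d-4}3\rfloor&c_1&c_2&c_3\\
N(d,16)&\lfloor\frac{d-4}3\rfloor&\lfloor\frac{d-15}3\rfloor&\lfloor\frac{d-8}3\rfloor&\lfloor\frac{d-13}3\rfloor
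\end{array}
\]
The first entry for weight $9$ is valid for all $d>692$ divisible by $4$.
\end{corollary}
\begin{proof}
The row for weight $16$ follows from Theorems~\ref{thm:M}~(3) and~\ref{thm:main}.

For $s=3$ we have $f_0=100$ and $b=4$. If $4\mid d$ and $d>692$, then $K_d$ has $\lfloor(d-1)/3\rfloor$ edge-disjoint $K_4$-factors \cite{GLLS}. This gives the first entry. If $4\nmid d$, then $d\notin\mathcal D_3$, so $N(d,9)\le99$. Let $c_i$ be the maximum of $N(d,9)$ over $d\equiv i\pmod4$. Direct sums give $N(d+d',9)\ge\min\{N(d,9),N(d',9)\}$. Taking for $d'$ a large multiple of $4$, we see that $c_i$ is attained for all large $d\equiv i\pmod4$. Finally, $N(23,9)\ge9$ by \cite{AHKSY}, and the orders $23,46,69$ represent the three residues.
\end{proof}

We end with the question of how far $f_0$ can be lowered. For $s=2$ it cannot, because of the $15$ frames in $E_8$ \cite{BKR,NS}. The following standard construction from quadratic forms (compare \cite{CCKS}) shows that for powers of $2$ the threshold is at least $s^3$.

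\begin{example}\label{ex:gold}
Let $s$ be a power of $2$ and $d=s^3$. For $a\in\mathbb F_s^3$ put $Q_a(z)=a_1z_2z_3+a_2z_3z_1+a_3z_1z_2$. The vectors
\[
\frac1s\Big((-1)^{\operatorname{Tr}(Q_a(z)+c\cdot z)}\Big)_{z\in\mathbb F_s^3}\qquad(c\in\mathbb F_s^3)
\]
form an $s$-frame $B_a$. For $a\ne a'$, the polar form of $Q_a+Q_{a'}$ is a nonzero alternating form on $\mathbb F_s^3$, so its radical has $s$ elements. The corresponding character sums are therefore $0$ or $\pm s^2$. Thus the $B_a$ form a system of $s^3$ frames, although $M(d,s)\le s^2+s+1<s^3$.
\end{example}

\begin{remark}
The number $f_0$ equals $\binom{d+2}3/d$ for $d=3s^2-4$. These are the parameters of a tight spherical $7$-design, which exists for $s=2$ ($E_8$) and $s=3$ (the shorter Leech lattice). The proof of Proposition~\ref{prop:gap} uses only the inner products of $X$ and \eqref{eq:tight}. On a tight $7$-design $\Phi$ is constant, and the conclusion of the proposition fails. So the constant $f_0$ is the natural limit of this argument. We do not know the true order of the threshold in Theorem~\ref{thm:main}, between $s^3$ and $s^4$, or the values of $c_1,c_2,c_3$.
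\end{remark}

\end{document}
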